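\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DontPrintSemicolon

\title{Testing Multiple Distributions with\\ One, Two, or Three Samples per Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distribution testing on a domain of size $n$ when each of many sources supplies a fixed number of samples. (1) Under the structural condition of Aliakbarpour and Silwal, exactly one sample per source suffices to test uniformity, identity, and closeness at the optimal single-source rates in $n$, the distance $\eps$, and the error probability $\delta$. (2) With two samples per source, closeness to an unknown distribution can be tested at the optimal rate $\Theta(n^{2/3}/\eps^{4/3}+\sqrt n/\eps^2)$ with no structural condition. (3) For comparing the averages of two arbitrary collections of sources, three samples per source give this same rate, but with two samples per source the optimal rate is $\Theta(n^{3/4}/\eps^{3/2}+\sqrt n/\eps^2)$. The last result answers two questions of Garg, Pabbaraju, Shiragur, and Valiant, and disproves their conjecture that two samples per source achieve the exponent $2/3$.
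\end{abstract}

\section{Introduction}

A large dataset is often the union of many small ones. A survey may reach a million households and get one or two answers from each, and there is no reason for different households to follow the same distribution. In this situation it may be easy to recruit more sources and impossible to get more data out of a given source. We ask how many sources a hypothesis test needs when the number of samples per source is fixed.

Aliakbarpour and Silwal \cite{AS20} considered sources $p_1,\dots,p_s$ on $[n]$ that are either all equal to a distribution $q$ or all $\eps$-far from it. They imposed a \emph{structural condition}: at each domain element, all sources deviate from $q$ in the same direction. For uniform $q$, they showed that $O(\sqrt n/\eps^2)$ sources with one sample each suffice. For a general known $q$ (identity testing) and an unknown $q$ (closeness testing), they obtained the single-source rates using $\mathrm{Poi}(1)$ samples per source. That scheme typically asks some source for $\Theta(\log s/\log\log s)$ samples. Reducing the error probability to $\delta$ multiplies each of their bounds by $\log(1/\delta)$.

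We strengthen these results in two directions. Keeping the structural condition, we solve all three problems with exactly one sample per source and with the optimal dependence on $\delta$. Dropping the condition, we determine the complexity of closeness testing for every fixed number of samples per source, even when $q$ is itself replaced by a collection $q_1,\dots,q_s$. The answer contains an exponent, $3/4$, that does not occur in the single-source problem. The precise statements are in Section~\ref{sec:contrib}.

\subsection{Comparison with earlier results}

The closest work is that of Garg, Pabbaraju, Shiragur, and Valiant \cite{GPSV25}. They test the average $\bar p=\frac1s\sum_ip_i$ of arbitrary sources, given $c$ samples from each. They observe that Poisson sample sizes reduce this problem to the i.i.d.\ one, and that identity testing needs $\Omega(n)$ sources when $c=1$. For $c=2$ they test identity with $O(\sqrt n/\eps^2+1/\eps^4)$ sources. De Palma, Fanizza, Mowry, and O'Donnell \cite{DFMO25} improved this to the optimal $O(\sqrt n/\eps^2)$.

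For closeness of two averages, \cite{GPSV25} give a tester with $c=3$ and $O(n^{2/3}/\eps^{8/3})$ sources. They ask whether the i.i.d.\ dependence on $\eps$ is achievable, and they conjecture that their bound also holds for $c=2$. We show that the i.i.d.\ rate is achievable for $c=3$, and that the conjecture is false.

\subsection{Other related work}

In the single-source setting, the study of these problems goes back to \cite{GR00,BFRSW13}. The optimal rates for constant error are $\Theta(\sqrt n/\eps^2)$ for uniformity and identity \cite{Pan08,VV17}, and $\Theta(n^{2/3}/\eps^{4/3}+\sqrt n/\eps^2)$ for closeness \cite{CDVV14}. The optimal dependence on $\delta$ was found in \cite{DGPP18,DGKPP21}. Cai, Ke, and Turner \cite{CKT23} test equality of averages of heterogeneous multinomials, under regularity conditions, with an unbiased estimator of squared $\ell_2$-distance. Levi, Ron, and Rubinfeld \cite{LRR13} study collections of distributions without a limit on the samples per source.

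\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and main statements. Sections~\ref{sec:id} and~\ref{sec:close} give the testers that use one sample per source. Section~\ref{sec:avg} gives the testers that need no structural condition, and Section~\ref{sec:lb} proves the $n^{3/4}$ lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

All distributions are on $[n]$, with $n\ge2$, and $\UU_n$ is the uniform distribution. We write $\bar p$ and $\bar q$ for the averages of $p_1,\dots,p_s$ and $q_1,\dots,q_s$. Samples are independent, and the tester knows which source produced each one. Throughout, $0<\eps\le1$, $0<\delta\le1/3$, and $\ell=\ln(1/\delta)$. We use the following standard facts.

\begin{itemize}
\item \textbf{McDiarmid and Efron--Stein} \cite{BLM13}. Let $f$ be a function of $k$ independent variables. If changing one variable changes $f$ by at most $b$, then $\Pr[f-\E f\ge u]\le e^{-2u^2/(kb^2)}$. For any functions $f_i$ such that $f_i$ does not depend on the $i$-th variable, $\Var f\le\sum_i\E(f-f_i)^2$.
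\item \textbf{Negative association} \cite{DR98}. The indicators $(\one[X=x])_x$ of a single sample are negatively associated. This property is preserved by taking unions of independent families and by applying nondecreasing functions to disjoint subfamilies. A sum $W$ of negatively associated $[0,1]$-valued variables obeys the Chernoff bounds. In particular, $|W-\E W|=O(\sqrt{\ell\,\E W}+\ell)$ with probability at least $1-\delta/6$.
\item \textbf{Poisson approximation} \cite{BH84}. The total variation distance between $\mathrm{Bin}(k,\gamma)$ and $\mathrm{Poi}(k\gamma)$ is at most $\gamma$.
\end{itemize}

\subsection{The Structural Condition}

\begin{definition}[\cite{AS20}]
The sources $p_1,\dots,p_s$ satisfy the structural condition with respect to $q$ if $[n]$ has a partition into sets $A$ and $B$, unknown to the tester, such that $p_i\ge q$ on $A$ and $p_i\le q$ on $B$ for every $i$.
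\end{definition}

Under this condition, $\|\bar p-q\|_1=\frac1s\sum_i\|p_i-q\|_1$. So we only need to assume that the sources are far from $q$ on average. In Sections~\ref{sec:id} and~\ref{sec:close} the task is to distinguish the following cases.
\begin{itemize}
\item \textbf{Completeness case:} $p_i=q$ for all $i$.
\item \textbf{Soundness case:} the structural condition holds and $\|\bar p-q\|_1\ge\eps$.
\end{itemize}
In those two sections we put $e_i(x)=|p_i(x)-q(x)|$ and $d_x=\sum_ie_i(x)$. In the soundness case,
\begin{equation}\label{eq:B}
\sum_{x\in B}d_x\ge\frac{\eps s}2,\qquad\text{and}\qquad e_i(x)\le q(x)\ \text{ for }x\in B.
\end{equation}

\subsection{Our Contributions}\label{sec:contrib}

\subsubsection{One sample per source under the structural condition}

\begin{theorem}\label{thm:one}
There is a constant $C$ such that, given exactly one sample from each $p_i$, the completeness and soundness cases can be distinguished with probability $1-\delta$ in each of the following settings.
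\begin{enumerate}
\item[(a)] (Uniformity and identity.) The distribution $q$ is known, and $s\ge C(\sqrt{n\ell}+\ell)/\eps^2$.
\item[(b)] (Closeness.) We receive $s$ samples from $q$, and $s\ge C\big(n^{2/3}\ell^{1/3}/\eps^{4/3}+(\sqrt{n\ell}+\ell)/\eps^2\big)$.
\end{enumerate}
\end{theorem}

Both bounds are optimal up to the constant, because matching lower bounds hold when $p_1=\dots=p_s$ \cite{DGPP18,DGKPP21}.

\subsubsection{Closeness testing with arbitrary sources}

A \emph{$(c,c')$-tester} receives $c$ samples from each of $p_1,\dots,p_s$ and $c'$ samples from each of $q_1,\dots,q_s$. It must distinguish $\bar p=\bar q$ from $\|\bar p-\bar q\|_1\ge\eps$ with probability $2/3$. Nothing else is assumed about the sources in either case.

\begin{theorem}\label{thm:main}
Fix integers $1\le c\le c'$. There is a constant $\eps_0>0$ such that, for all $n\ge2$ and $\eps\le\eps_0$, the number $s$ of sources that is necessary and sufficient for a $(c,c')$-tester is
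\[
\begin{cases}
\Theta\big(n/\eps^2\big)&\text{if }c=1,\\[2pt]
\Theta\big(n^{3/4}/\eps^{3/2}+\sqrt n/\eps^2\big)&\text{if }c=c'=2,\\[2pt]
\Theta\big(n^{2/3}/\eps^{4/3}+\sqrt n/\eps^2\big)&\text{if }c\ge2\text{ and }c'\ge3.
\end{cases}
\]
The upper bounds hold for all $\eps\le1$.
\end{theorem}

Taking $q_1=\dots=q_s=q$ in the third line gives the closeness bound of \cite{AS20} with two samples per source and no structural condition. The first line is a quantitative form of observations in \cite{AS20,GPSV25}, included to complete the classification. Most of the work goes into the lower bound in the second line. We do not determine the dependence on the error probability in Theorem~\ref{thm:main}.

\section{Uniformity and Identity Testing with One Sample per Source}\label{sec:id}

This section treats $s\le n$. The range $s>n$ is covered by the closeness tester (Remark~\ref{rem:dense}). We may assume that $s=2t$ is even, since otherwise we can discard one source and halve $\eps$.

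We first apply the flattening map of \cite{DK16}: each sample $x$ is replaced by a uniformly random one of $\lfloor nq(x)\rfloor+1$ copies of $x$. This preserves $\ell_1$-distances and the structural condition. Afterwards the domain has at most $2n$ elements, and $q(x)\le1/n$ for all $x$.

\begin{algorithm}[ht]
\caption{\textsc{Identity-Tester}}
From each pair $\{2j-1,2j\}$, independently put a random index in $I$ and the other in $J$.\;
Let $S_I$ and $S_J$ be the sets of elements sampled by the sources in $I$ and in $J$.\;
$\pi_x\gets1-(1-q(x))^t$ for each $x$.\;
$Z\gets\sum_x(\one[x\in S_I]-\pi_x)(\one[x\in S_J]-\pi_x)$.\;
Reject if $Z\ge\tau:=\eps^2s^2/(512n)$, and accept otherwise.
\end{algorithm}

\begin{theorem}[Correctness of \textsc{Identity-Tester}]\label{thm:id}
If $C(\sqrt{n\ell}+\ell)/\eps^2\le s\le n$ for a large enough constant $C$, then \textsc{Identity-Tester} errs with probability at most $\delta$.
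\end{theorem}

\noindent\textbf{Overview of the proof:} The statistic records only whether an element was seen, so it has Chernoff-type tails. The structural condition makes the expectation of each summand nonnegative. The random split ensures that the two halves have similar deficits on $B$.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $M=\E[Z\mid I,J]$. In the completeness case $M=0$. For the soundness case we prove the following in Section~\ref{sec:split}.

\begin{lemma}\label{lem:split}
In the soundness case, $M\ge2\tau$ with probability at least $1-\delta/2$ over the split.
\end{lemma}

Fix a split with $M=0$ or $M\ge2\tau$, and write
\[
Z=|S_I\cap S_J|-\sum_{x\in S_I}\pi_x-\sum_{x\in S_J}\pi_x+\sum_x\pi_x^2.
\]
Each of the first three terms is a sum of negatively associated $[0,1]$-valued variables. Since $\pi_x\le t/n$, the second and third sums are at most $t^2/n$. Hence the first has mean at most $M+2t^2/n$. With probability at least $1-\delta/2$, therefore,
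\[
|Z-M|=O\big(\sqrt{M\ell}+\sqrt{s^2\ell/n}+\ell\big).
\]
The hypothesis gives $\ell\le\eps^4s^2/(C^2n)$, so this error is $O((\sqrt{M\tau}+\tau)/C)$. For large $C$ we get $Z<\tau$ if $M=0$, and $Z\ge\tau$ if $M\ge2\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:split}

We have $M=\sum_x\alpha^I_x\alpha^J_x$, where $\alpha^I_x=\prod_{i\in I}(1-p_i(x))-(1-q(x))^t$. On $A$ both factors are nonpositive, so these terms are nonnegative. Let $d^I_x=\sum_{i\in I}e_i(x)$. On $B$, using $tq(x)\le1/2$,
\[
\alpha^I_x=\prod_{i\in I}\big(1-q(x)+e_i(x)\big)-(1-q(x))^t\ge(1-q(x))^{t-1}d_x^I\ge d^I_x/2.
\]
The same holds for $J$. With all vectors restricted to $B$, this gives
\[
M\ge\tfrac14\langle d^I,d^J\rangle=\tfrac1{16}\big(\|d\|_2^2-\|d^I-d^J\|_2^2\big).
\]
By \eqref{eq:B} and Cauchy--Schwarz, $\|d\|_2^2\ge\eps^2s^2/(8n)$. The vector $d^I-d^J$ is the sum of the $t$ vectors $e_{2j-1}-e_{2j}$ with independent random signs. Each of these has norm at most $\|q\|_2\le n^{-1/2}$. Thus $\E\|d^I-d^J\|_2\le\sqrt{t/n}$, and McDiarmid's inequality gives $\|d^I-d^J\|_2^2=O(s\ell/n)$ with probability at least $1-\delta/2$. As $s\ge C\ell/\eps^2$, this is at most $\eps^2s^2/(16n)$. Then $M\ge\eps^2s^2/(256n)=2\tau$. \qed

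\section{Closeness Testing with One Sample per Source}\label{sec:close}

Let $\mathbf v_x\in\R^n$ be the $x$-th standard basis vector. Like the tester of \cite{DGKPP21}, the following tester centers the empirical $\ell_1$-distance by subtracting a statistic that has the same mean in the completeness case.

\begin{algorithm}[ht]
\caption{\textsc{Closeness-Tester}}
For each $i\in[s]$, draw $X_i\sim p_i$, $Y_i\sim q$, and a uniform sign $\sigma_i$.\;
$Z\gets\big\|\sum_i(\mathbf v_{X_i}-\mathbf v_{Y_i})\big\|_1-\big\|\sum_i\sigma_i(\mathbf v_{X_i}-\mathbf v_{Y_i})\big\|_1$.\;
Reject if $Z\ge\tau:=6\sqrt{s\ell}$, and accept otherwise.
\end{algorithm}

\begin{theorem}[Correctness of \textsc{Closeness-Tester}]\label{thm:close}
If $s$ satisfies the bound in Theorem~\ref{thm:one}(b) for a large enough $C$, then \textsc{Closeness-Tester} errs with probability at most $\delta$.
\end{theorem}

\begin{remark}\label{rem:dense}
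If $s>n$ and $s\ge C(\sqrt{n\ell}+\ell)/\eps^2$, then $n^{2/3}\ell^{1/3}/\eps^{4/3}=n^{1/3}(\sqrt{n\ell}/\eps^2)^{2/3}\le s/C^{2/3}$. So in this range \textsc{Closeness-Tester}, run with simulated samples from $q$, is the required identity tester. Theorems~\ref{thm:id} and~\ref{thm:close} therefore imply Theorem~\ref{thm:one}.
\end{remark}

\noindent\textbf{Overview of the proof:} Concentration follows from bounded differences. To bound the mean without Poissonization, we view each coordinate as a random walk in which some steps are forced to go in a common direction. Each pair of forced steps increases the expected distance from the origin.

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Changing one triple $(X_i,Y_i,\sigma_i)$ changes $Z$ by at most $8$. By McDiarmid's inequality, a deviation of $\tau$ from the mean in a given direction has probability at most $\delta$. In the completeness case, $\mathbf v_{X_i}-\mathbf v_{Y_i}$ is symmetric, so $\E Z=0$. It remains to show that $\E Z\ge2\tau$ in the soundness case. The next lemma is proved in Section~\ref{sec:walk}.

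\begin{lemma}\label{lem:walk}
Let $\xi_1,\dots,\xi_s\in\{-1,0,1\}$ be independent with means $e_i\ge0$, and let the $\sigma_i$ be independent uniform signs. Put $d=\sum_ie_i$ and $m=\sum_i\Pr[\xi_i\ne0]$. Then
\[
\E\Big|\sum_i\xi_i\Big|-\E\Big|\sum_i\sigma_i\xi_i\Big|\ge\frac34\cdot\frac{\sum_{i<j}e_ie_j}{2+d+2\sqrt{2+m}}.
\]
\end{lemma}

By the structural condition, the lemma applies to each coordinate $x$, after a change of sign if $x\in B$. So every coordinate contributes a nonnegative amount to $\E Z$.

Let $B'=\{x\in B:d_x\ge2q(x)\}$ and $\Delta=\sum_{x\in B'}d_x$. By \eqref{eq:B}, $\Delta\ge\eps s/2-2\ge\eps s/4$. For $x\in B'$ we have $m\le2sq(x)$ and $\sum_{i<j}e_i(x)e_j(x)\ge(d_x^2-q(x)d_x)/2\ge d_x^2/4$. By Cauchy--Schwarz,
\[
\E Z=\Omega\Big(\sum_{x\in B'}\frac{d_x^2}{1+d_x+\sqrt{sq(x)}}\Big)
=\Omega\Big(\frac{\Delta^2}{n+\Delta+\sqrt{sn}}\Big)
=\Omega\Big(\min\Big\{\frac{\eps^2s^2}n,\ \eps s,\ \frac{\eps^2s^{3/2}}{\sqrt n}\Big\}\Big).
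\]
The hypothesis on $s$ makes each of the three quantities at least $\sqrt{Cs\ell}$, which completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walk}}\label{sec:walk}

Generate $\xi_i$ as follows. With probability $e_i$ it is \emph{forced} to be $1$. With probability $2\Pr[\xi_i=-1]$ it is a uniform sign. Otherwise it is $0$. Condition on these choices, and suppose that $R$ variables are forced and $N$ are nonzero.

Let $S_k$ be a sum of $k$ uniform signs, and put $u_a=\E|a+S_{N-a}|$. The conditional value of the left side of the lemma is $u_R-u_0$. For an integer $y$ we have $|y+1|-\frac12(|y+1|+|y-1|)=\operatorname{sgn}y$. Hence, with $k=N-1-a$,
\[
u_{a+1}-u_a=\E\operatorname{sgn}(a+S_k)=\Pr[-a<S_k\le a].
\]
Among the integers with the parity of $k$, the interval $(-a,a]$ contains $a$ most likely ones for $S_k$. By Chebyshev's inequality, at most $2\sqrt k+1$ values carry $3/4$ of the mass of $S_k$. So for $a<R$ the last probability is at least $\frac34a/(R+2\sqrt N)$. Summing over $a$ gives $u_R-u_0\ge\frac34\binom R2/(R+2\sqrt N)$, read as $0$ if $N=0$. Finally, Jensen's inequality gives
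\[
\E\frac{\binom R2}{R+2\sqrt N}=\sum_{i<j}e_ie_j\,\E\Big[\frac1{R+2\sqrt N}\,\Big|\,i,j\text{ forced}\Big]\ge\frac{\sum_{i<j}e_ie_j}{2+d+2\sqrt{2+m}}.
\]
This proves the lemma. \qed

\section{Closeness Testing without the Structural Condition}\label{sec:avg}

The sources $p_i$ and $q_i$ are now arbitrary. Unbiased quadratic statistics built from two samples per source appear in \cite{GPSV25,DFMO25,CKT23}. We combine such a statistic with weights that discount frequent elements, in the spirit of \cite{CDVV14,DK16}.

\begin{algorithm}[ht]
\caption{\textsc{Average-Tester}}
For $r=1,2$, let $D^{(r)}_x$ be the number of $p_i$ whose $r$-th sample is $x$, minus the number of such $q_i$.\;
\eIf{each $q_i$ supplies a third sample}
{$K\gets\max\{1,s/n\}$, and $N_x\gets$ the number of these third samples equal to $x$.}
{$K\gets\max\{s^{1/3},s/n\}$, and $N_x\gets$ the number of the $2s$ first samples equal to $x$.}
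$h_x\gets K/(K+N_x)$ and $Z\gets\sum_xh_xD^{(1)}_xD^{(2)}_x$.\;
Reject if $Z\ge\tau:=\eps^2s^2/(12n)$, and accept otherwise.
\end{algorithm}

\begin{theorem}[Correctness of \textsc{Average-Tester}]\label{thm:avg}
For a large enough constant $C$, \textsc{Average-Tester} is a $(2,3)$-tester if $s\ge C(n^{2/3}/\eps^{4/3}+\sqrt n/\eps^2)$, and a $(2,2)$-tester if $s\ge C(n^{3/4}/\eps^{3/2}+\sqrt n/\eps^2)$.
\end{theorem}

\begin{remark}
The third line of Theorem~\ref{thm:main} follows, because the matching lower bound of \cite{CDVV14} applies when all $p_i$ are equal and all $q_i$ are equal.
\end{remark}

\noindent\textbf{Overview of the proof:} When $\bar p=\bar q$, the statistic has mean zero and standard deviation $O(\sqrt{sK})$. With a third sample, the weights are independent of the counts. Without it, they are correlated with $D^{(1)}$, and the resulting bias can hide a signal of size $s/K$. Balancing $\sqrt{sK}$ against $s/K$ gives $K=s^{1/3}$.

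\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Put $d_x=s(\bar p(x)-\bar q(x))$ and $m_x=s(\bar p(x)+\bar q(x))$, so that $\sum_xm_x=2s$. In both cases, taking $C$ large makes $\tau/\sqrt{sK}$ larger than any desired constant.

We record three estimates. First, let $W$ be a signed sum of independent indicators whose means add up to $m$. Then $\Var W\le m$ and $\E(W-\E W)^4\le3m^2+m$.

Second, let $a_x=K/(K+\E N_x)$. Then
\begin{equation}\label{eq:h}
\E h_x\ge a_x,\qquad\E h_x^j=O(a_x^j)\quad(1\le j\le4).
\end{equation}
The lower bound is Jensen's inequality. For the upper bound, $h_x\le(1+\E N_x)a_x$ always. Moreover $h_x\le2a_x$ unless $N_x<\E N_x/2$, which has probability at most $e^{-\E N_x/8}$.

Third, $\Var\langle v,D^{(r)}\rangle\le\sum_xm_xv_x^2$ for each fixed vector $v$, since this inner product is a sum of $2s$ independent terms. The vector $w_x=h_xD_x^{(1)}$ is independent of $D^{(2)}$, so
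\begin{equation}\label{eq:var}
\E Z=\E\langle w,d\rangle,\qquad\Var Z\le\sum_xm_x\E w_x^2+\Var\langle w,d\rangle.
\end{equation}

\medskip\noindent\textbf{The $(2,3)$ case.} Let $\nu_x=s\bar q(x)=\E N_x$. By \eqref{eq:h} and Markov's inequality, $\sum_xh_x^2\nu_x^2=O(sK)$ with probability $0.99$. Condition on such weights $h$. The mean of $Z$ is then $S=\sum_xh_xd_x^2$. Since $m_x\le2\nu_x+|d_x|$, we have $V:=\sum_xh_x^2m_x^2=O(sK+S)$. The conditional form of \eqref{eq:var} gives
\[
\Var[Z\mid h]\le V+2\sum_xh_x^2m_xd_x^2\le V+2\sqrt V\,S.
\]
If $\bar p=\bar q$, then $S=0$ and the variance is $O(sK)$. If $\|\bar p-\bar q\|_1\ge\eps$, then Cauchy--Schwarz gives $S\ge\eps^2s^2/(n+s/K)\ge4\tau$, and the variance is at most $S^2/100$ for large $C$. Chebyshev's inequality finishes both cases.

\medskip\noindent\textbf{The $(2,2)$ case.} Now $\E N_x=m_x$, so $a_xm_x\le K$. Put $S=\sum_xa_xd_x^2$. From $h_x-a_x=h_x(m_x-N_x)/(K+m_x)$ and the fourth moment bounds,
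\[
\Var h_x=O\Big(\frac{a_x^2(m_x+1)}{(K+m_x)^2}\Big)=O(a_x^2/K).
\]
Therefore $|\Cov(h_x,D^{(1)}_x)|=O(a_x\sqrt{m_x/K})$, and by Cauchy--Schwarz
\[
\E Z=\sum_xd_x^2\,\E h_x+\sum_xd_x\Cov(h_x,D_x^{(1)})\ge S-O\big(\sqrt{Ss/K}\big).
\]
The same moment bounds give $\E w_x^2=O(a_x^2(d_x^2+m_x+1))$. So the first term of the variance bound in \eqref{eq:var} is $O(KS+sK)$.

For the second term, delete one first sample, and suppose its value is $x$. Only $w_x$ changes. The new value of $|D_x^{(1)}|$ is at most $N_x-1$, and $h_x$ grows by $h_x/(K+N_x-1)$. Hence $w_x$ changes by at most $2h_x$. By Efron--Stein and $N_xh_x\le K$,
\[
\Var\langle w,d\rangle\le4\sum_xd_x^2\,\E[N_xh_x^2]=O(KS).
\]
Thus $\Var Z=O(KS+sK)$.

If $\bar p=\bar q$, then $\E Z=0$ and $\Var Z=O(sK)$. If $\|\bar p-\bar q\|_1\ge\eps$, then $S\ge\eps^2s^2/(n+2s/K)\ge4\tau$. Since $s^{1/3}\le K\le s$, both $s/K$ and $K$ are at most $\sqrt{sK}$. So $\E Z\ge S/2$ and $\Var Z\le S^2/100$ for large $C$. Chebyshev's inequality again finishes both cases.
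\end{proof}

\subsection{The Case of One Sample per Source}

We prove the first line of Theorem~\ref{thm:main}. The empirical distribution of one sample per source has expected $\ell_1$-error at most $\sum_x\sqrt{\bar p(x)/s}\le\sqrt{n/s}$. Learning both averages gives the upper bound.

For the lower bound, let $s\le\kappa n/\eps^2$ for a small constant $\kappa$. We may assume that $n$ and $s$ exceed a large constant, as otherwise the single-source bound $\Omega(\sqrt n/\eps^2)$ applies. Take $q_i=\UU_n$ and, as in \cite{AS20}, let each $p_i$ be a point mass at an independent uniform element. The input then has the same distribution as when $p_i=\UU_n$ for all $i$.

Let $N_x=s\bar p(x)$ and $F=\sum_x|N_x-s/n|$. The binomial variable $N_x$ has variance $v\ge s/(2n)$ and fourth central moment at most $3v^2+v$. H\"older's inequality gives $\E|N_x-s/n|\ge\frac12\min\{v,\sqrt v\}$. Hence $\E F=\Omega(\min\{s,\sqrt{sn}\})$, while $\Var F=O(s)$ by Efron--Stein. With probability $0.9$, therefore, $\|\bar p-\bar q\|_1=F/s=\Omega(\min\{1,\sqrt{n/s}\})$, which is at least $\eps$. A tester would accept this input with probability both at least $2/3$ and at most $1/3+0.1$, a contradiction. \qed

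\section{Failure of the Single-Source Rate with Two Samples per Source}\label{sec:lb}

Together with the single-source bound $\Omega(\sqrt n/\eps^2)$, the next theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lb}
There are constants $\kappa,\eps_0>0$ such that no $(2,2)$-tester exists if $\eps\le\eps_0$ and $s\le\kappa n^{3/4}/\eps^{3/2}$.
\end{theorem}

\noindent\textbf{Overview of the proof:} As in the single-source lower bounds \cite{BFRSW13,Val11,CDVV14}, the distance is carried by many light elements, and heavier elements supply noise that hides it. The light elements produce a second-order signal of strength $E\approx\eps^2s^2/n$.

With two samples per source, every probability is at most quadratic in each source. This forces linear relations among the distributions of what the tester sees at an element. We use these relations to cancel the signal among elements seen about $k$ times, at the price of creating the same signal among elements seen about $2k$ times. Repeating this moves the signal to elements seen about $K$ times. There, $E$ noise elements reduce it to a $\chi^2$-divergence of $O(E/K^2)$. We can thus take $K\approx\sqrt E$, using $EK\approx E^{3/2}$ sources. The constraint $E^{3/2}\lesssim s$ is exactly $s\lesssim n^{3/4}/\eps^{3/2}$.

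\subsection{Types and Designs}

The notation of this section is independent of the earlier ones. Our instances have a dummy element $\star$. A \emph{coin} of bias $t$ for an element $x$ is a source that outputs $x$ with probability $t$ and $\star$ otherwise. Each side also has a \emph{pool} of identical sources, which can spread their mass over many elements.

A \emph{type} $\omega$ describes one element. It consists of pool rates $\mu,\nu\ge0$ and two finite lists $(t_i)$, $(t'_j)$ of biases in $[0,1]$, for the $p$-side and the $q$-side. Its \emph{size} is $\mu+\nu$ plus the number of coins. Its \emph{imbalance} is
\[
d(\omega)=\mu+\sum_it_i-\nu-\sum_jt'_j,
\]
and it is \emph{balanced} if $d(\omega)=0$.

The \emph{record} of a type is a random vector in $\mathbb Z_{\ge0}^6$. It consists of independent $\mathrm{Poi}(2\mu)$ and $\mathrm{Poi}(2\nu)$ counts and, after each coin is sampled twice, the numbers of coins on each side that output the element once and twice. We identify signed measures on records with their generating functions in variables $y_0,y_1,y_2,z_0,z_1,z_2$. Put $X=2(y_0-1)$, $Y=2(z_0-1)$, and
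\[
\phi_t=(1-t)^2+2t(1-t)y_1+t^2y_2=1+tU+t^2V,
\]
where $U=2(y_1-1)$ and $V=1-2y_1+y_2$. Define $\psi_t=1+tU'+t^2V'$ in the same way from $z_1,z_2$. The law of the record is
\[
L_\omega=e^{\mu X+\nu Y}\prod_i\phi_{t_i}\prod_j\psi_{t'_j}.
\]
We often specify a type by writing its law in this product form.

For a signed measure $Q$ and a nonnegative measure $I$ on records, let $\chi(Q\mid I)=\sum_rQ(r)^2/I(r)$, with $0/0=0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:subadd}
\chi(Q_1+Q_2\mid I_1+I_2)\le\chi(Q_1\mid I_1)+\chi(Q_2\mid I_2).
\end{equation}
Likewise, $\chi$ does not increase when the same Markov kernel is applied to both arguments. Multiplication by a law $L_\omega$ is such a kernel.

\begin{definition}
A \emph{design} is a pair $(\Pi_0,\Pi_1)$ of finitely supported nonnegative measures on types, with $\Pi_0$ supported on balanced types. Its \emph{count} is the total mass of $\Pi_0+\Pi_1$, and its \emph{cost} is the integral of the size against $\Pi_0+\Pi_1$. Put $I_b=\sum_\omega\Pi_b(\omega)L_\omega$. The design \emph{realizes} a signed measure $Q$ with \emph{error} $\chi(I_1-I_0-Q\mid I_0)$.
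\end{definition}

Designs can be added and multiplied by nonnegative scalars. The count, the cost, and the realized measure behave linearly. The error scales linearly and is subadditive by \eqref{eq:subadd}. For a balanced law $L$, both $L$ and $-L$ are realized with error zero, by putting unit mass on that type in $\Pi_1$ or in $\Pi_0$.

\subsection{Proof of Theorem~\ref{thm:lb}}

We use two lemmas, proved in Sections~\ref{sec:reduce} and~\ref{sec:design}.

\begin{lemma}\label{lem:reduce}
Let $s\ge2$, $n_0\ge400$, and $\lambda=2\eps s/n_0$. Suppose a design realizes $0$ with error at most $10^{-4}$, count at most $(n-1)/100$, and cost at most $10^{-5}s$. Suppose also that $\Pi_1$ gives mass at least $n_0$ to types with $|d|\ge\lambda$. Then no $(2,2)$-tester exists for $n,\eps,s$.
\end{lemma}

\begin{lemma}\label{lem:design}
There is a constant $C\ge1$ with the following property. For each $\lambda\in(0,1/2]$ and each power of two $K\ge16$, some design realizes $0$ with error at most $C/K^2$, count at most $C/\lambda^2$, and cost at most $C(K+1/\lambda)$. Moreover, its $\Pi_1$ gives mass at least $1/\lambda^2$ to types with $|d|\ge\lambda$.
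\end{lemma}

By the single-source lower bound, we may assume $s\ge\kappa_0\sqrt n/\eps^2$ for an absolute constant $\kappa_0$. Then $n^{1/4}\eps^{1/2}\ge\kappa_0/\kappa$. In particular, $n$ is large when $\kappa$ is small. Set
\[
n_0=\frac n{200C},\qquad\lambda=\frac{2\eps s}{n_0},\qquad E=n_0\lambda^2=\Theta\Big(\frac{\eps^2s^2}n\Big).
\]
For small $\kappa$ and $\eps_0$ we have $s\ge2$, $n_0\ge400$, $E\ge1$, and $\lambda=O(\kappa n^{-1/4}\eps^{-1/2})\le1/2$. Let $K\ge16$ be the least power of two with $CE/K^2\le10^{-4}$, so that $K=O(\sqrt E)$.

Multiply the design of Lemma~\ref{lem:design} by $E$. Its error is at most $10^{-4}$, its count is at most $n/200$, and the mass on $|d|\ge\lambda$ is at least $n_0$. Its cost is
\[
O(E^{3/2}+\eps s)=O(\eps^3s^3/n^{3/2}+\eps s)=O\big((\kappa^2+\eps_0)s\big).
\]
This is at most $10^{-5}s$ for small $\kappa$ and $\eps_0$, so Lemma~\ref{lem:reduce} applies. \qed

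\subsection{Proof of Lemma~\ref{lem:reduce}}\label{sec:reduce}

For $b\in\{0,1\}$, draw a multiset of types from the Poisson process with intensity $\Pi_b$. Call it \emph{good} if it has at most $n-1$ members and total size at most $s/1000$. By Markov's inequality, this has probability at least $0.98$.

Given a good multiset, let $\star=n$ and assign the types $\omega_x$ to distinct uniformly random elements $x\in[n-1]$. The first $s_1=\lfloor s/2\rfloor$ sources on the $p$-side form the pool. Each of them gives mass $\mu_x/s_1$ to $x$ and the remaining mass to $\star$. The $p$-coins of all the types take distinct uniformly random positions among the other $s-s_1$ sources. Unused positions hold the point mass at $\star$. Build the $q$-side in the same way.

Then $s(\bar p(x)-\bar q(x))=d(\omega_x)$ for each assigned $x$. If $b=0$, the averages agree away from $\star$, so $\bar p=\bar q$. If $b=1$, Chebyshev's inequality shows that at least $n_0/2$ of the types have $|d|\ge\lambda$, except with probability $0.01$. In that event $\|\bar p-\bar q\|_1\ge\eps$.

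On each side, the number of pool samples other than $\star$ is binomial with success probability at most $1/300$. Replacing these two numbers by Poisson variables with the same means changes the distribution by at most $0.01$ in total variation. After this replacement, the elements have independent records with laws $L_{\omega_x}$.

The tester's input can be generated from the multiset of records by a procedure that does not use the types or $b$. Give the records distinct random labels. Scatter the pool hits uniformly among the $2s_1$ pool samples on each side. Place the coins with one or two hits in random distinct positions, ordering the two samples at random. Fill everything else with $\star$. (If the records do not fit, output anything.)

Without the restriction to good multisets, the records form a Poisson process with intensity $I_b$. The $\chi^2$-divergence between these two processes is $\exp(\chi(I_1-I_0\mid I_0))-1$, so their total variation distance is at most $0.01$. A tester would give a gap of at least $1/3-2(0.02+0.01)-0.01>0.01$ between their acceptance probabilities. This is a contradiction. \qed

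\subsection{Linear Relations Among Records}

Here we consider types without pool rates. For $\theta\in\R^{2m}$, write
\[
L_\theta=\prod_{i\le m}\phi_{\theta_i}\prod_{i>m}\psi_{\theta_i},\qquad d(\theta)=\sum_{i\le m}\theta_i-\sum_{i>m}\theta_i.
\]
Coins of bias zero do not change a law, so lists can be padded to a common length. Let $\mathcal P_m$ be the space of polynomials in $\theta$ of degree at most two in each variable. Every coefficient of $L_\theta$ lies in $\mathcal P_m$. The following lemma is the step that fails with a third sample.

\begin{lemma}\label{lem:local}
Let $T$ be a linear functional on $\mathcal P_m$ with $T(d^2)=0$. Then there are finitely many balanced points $\theta^i\in[1/4,3/4]^{2m}$ and reals $c_i,c_i'$ such that
\[
T(F)=\sum_i\big(c_iF(\theta^i)+c'_i\,\partial_1F(\theta^i)\big)\qquad\text{for all }F\in\mathcal P_m.
\]
\end{lemma}

\begin{proof}
Suppose $F$ and $\partial_1F$ vanish at all balanced points of $[1/4,3/4]^{2m}$. Then they vanish on the whole hyperplane $d=0$. Using the coordinates $(d,\theta_2,\dots,\theta_{2m})$, we see that $d^2$ divides $F$. But $d^2$ already has degree two in every $\theta_i$, so $F$ is a constant multiple of $d^2$. Thus $T$ vanishes on the common kernel of these evaluation and derivative functionals. As $\mathcal P_m$ is finite-dimensional, $T$ lies in their span.
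\end{proof}

Let $\NN$ be the linear span of the balanced laws without pool rates, with any number of coins. Products of balanced laws are balanced, so $\NN$ is a subalgebra of $\R[U,V,U',V']$. Define
\[
H=\phi_{1/2}\psi_{1/2},\qquad\beta=\dot\phi_{1/2}\psi_{1/2},\qquad D=H\beta^2,
\]
where the dot is the derivative in the bias. So $H$ is a pair of fair coins and $\beta$ is its first-order tilt. The signed measure $D$ is the second-order signal that we will move.

\begin{lemma}\label{lem:algebra}
There are balanced laws $M_1=H,M_2,\dots,M_R$ without pool rates, and polynomials $P_r,\tilde P_r$ in $R$ variables that vanish at $(1,\dots,1)$, such that with $M=(M_1,\dots,M_R)$,
\[
D\,(M_r-1)=P_r(M)+\beta\,\tilde P_r(M)\qquad(1\le r\le R).
\]
\end{lemma}

\begin{proof}
Modulo $\NN$, the polynomial map $\theta\mapsto L_\theta$ vanishes on a relatively open subset of the hyperplane $d=0$. Hence $L_\theta\in\NN$ for every real $\theta$ with $d(\theta)=0$. Derivatives along the hyperplane also lie in $\NN$.

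We first show that $\NN$ is a finitely generated algebra. For all $t$,
\[
\phi_t\phi_{-t}=1-t^2(U^2-2V)+t^4V^2\in\NN,
\]
and similarly for $\psi$. So $\NN$ contains the Noetherian ring $\mathcal A=\R[U^2-2V,\,V^2,\,U'^2-2V',\,V'^2]$. As an $\mathcal A$-module, $\R[U,V,U',V']$ is generated by its sixteen multilinear monomials. Its submodule $\NN$ is therefore finitely generated over $\mathcal A$, and hence finitely generated as an $\R$-algebra. Each generator is a finite combination of balanced laws. We can thus choose balanced laws $M_1=H,M_2,\dots,M_R$ with $\NN=\R[M_1,\dots,M_R]$.

Fix $r$. Let $\theta$ and $\tilde\theta$ list the coins of $H^2M_r$ and of $H^2$, each starting with two fair $p$-coins. The functional $T(F)=\partial_1\partial_2F(\theta)-\partial_1\partial_2F(\tilde\theta)$ vanishes on $d^2$ and on $d$. Applying Lemma~\ref{lem:local} to each coefficient of $L$ gives
\[
\beta^2(M_r-1)=\sum_i\big(c_iL_{\theta^i}+c'_i\,\partial_1L_{\theta^i}\big).
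\]
Taking $F=d$ shows that $\sum_ic'_i=0$. With $\mathbf e$ the first basis vector,
\[
H\,\partial_1L_{\theta^i}-\beta L_{\theta^i}=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\phi_{1/2-t}\,\psi_{1/2}\,L_{\theta^i+t\mathbf e}\in\NN.
\]
So $D(M_r-1)=N+\beta\tilde N$, where $N\in\NN$ and $\tilde N=\sum_ic'_iL_{\theta^i}\in\NN$. The measures $\tilde N$ and $\beta$ have total mass zero, and hence so does $N$. Write $N=P_r(M)$ and $\tilde N=\tilde P_r(M)$. Their total masses are $P_r(1,\dots,1)$ and $\tilde P_r(1,\dots,1)$, which proves the lemma.
\end{proof}

We fix these laws and polynomials once and for all, so constants that depend on them are absolute.

\subsection{Moving the Signal to Heavy Elements}

For a power of two $k$, define
\[
g_k(x)=\frac{x^k+x^{k+1}+\dots+x^{2k-1}}k,\qquad G_k=\prod_{r=1}^Rg_k(M_r).
\]
Thus $G_k$ is a convex combination of balanced laws of size $O(k)$, each containing the factor $H^k$.

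\begin{lemma}\label{lem:move}
For powers of two $k\le K$, some design realizes $-DG_k$ with error $O(K^{-2})$, count $O(K/k)$, and cost $O(K)$.
\end{lemma}

\begin{proof}
Write $DG_k=DG_K+\sum_jD(G_j-G_{2j})$, where $j$ runs over the powers of two with $k\le j<K$. We realize the negative of each term.

\medskip\noindent\textbf{Rewriting one step.} Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a polynomial. Put $f(x)=(g_j(x)-g_{2j}(x))/(x-1)$. Its coefficients are differences of two distribution functions, and they vanish outside degrees $j,\dots,4j-2$. So $\|f\|\le3j$. Telescoping over the factors gives
\[
G_j-G_{2j}=\sum_{r=1}^R(M_r-1)\rho_r(M),\qquad
\rho_r(x_1,\dots,x_R)=f(x_r)\prod_{i<r}g_{2j}(x_i)\prod_{i>r}g_j(x_i).
\]
Since $\|(x-1)f\|\le2$ and $\|(x-1)g_j\|=2/j$, we have $\|(x_i-1)\rho_r\|\le6$ for all $i$ and $r$. The fixed polynomials $P_r,\tilde P_r$ lie in the ideal generated by the $x_i-1$. Hence $\|P_r\rho_r\|$ and $\|\tilde P_r\rho_r\|$ are $O(1)$, uniformly in $j$. Each of their monomials has degree $O(j)$ and is divisible by $x_1^j$.

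By Lemma~\ref{lem:algebra}, $D(G_j-G_{2j})$ is therefore a combination of terms $\pm L$ and $\pm\beta H^{j-1}L$, with nonnegative coefficients of sum $O(1)$. Here each $L$ is a balanced law of size $O(j)$. The terms $\pm L$ are realized exactly, with count $1$ and cost $O(j)$.

\medskip\noindent\textbf{Realizing $\pm\beta H^{j-1}L$.} Let $\eta=\frac13(j/K)^{3/4}$ and $t=\pm\eta/j$. Put mass $1/\eta$ on $\phi_{1/2+t}^j\psi_{1/2}^jL$ in $\Pi_1$, and mass $1/\eta$ on $H^jL$ in $\Pi_0$. The part of $I_1-I_0$ that is linear in $t$ equals $\pm\beta H^{j-1}L$.

Encode the $2j$ samples of the tilted coins as signs $\xi_i$. Their likelihood ratio with respect to fair coins is $\prod_i(1+2t\xi_i)$. Its terms of degree at least two have total second moment $(1+4t^2)^{2j}-1-8jt^2$. This is at most $(8jt^2)^2$, because $8jt^2\le1$. Passing from the signs to the record cannot increase $\chi$. So the error, count, and cost are, respectively, at most
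\[
\frac{64\eta^3}{j^2}=O\big(K^{-2}(j/K)^{1/4}\big),\qquad
\frac2\eta=O\big((K/j)^{3/4}\big),\qquad
O\Big(\frac j\eta\Big)=O\big(K(j/K)^{1/4}\big).
\]
Their sums over $j$ are geometric series, bounded by $O(K^{-2})$, $O(K/k)$, and $O(K)$.

\medskip\noindent\textbf{The last term.} The measure $DG_K$ is a convex combination of terms $\beta^2H^KL$, with $L$ balanced of size $O(K)$. For such a term, put unit mass on $H^{K+2}L$ in both $\Pi_0$ and $\Pi_1$. This has count $2$ and cost $O(K)$. It realizes $-\beta^2H^KL$ with error $\chi(\beta^2H^KL\mid H^{K+2}L)$.

The density $\zeta$ of $\dot\phi_{1/2}$ with respect to $\phi_{1/2}$ is twice the sum of the coin's two signs, so it has mean $0$ and variance $8$. On $K+2$ fair $p$-coins, consider the signed density $\binom{K+2}2^{-1}\sum_{a<b}\zeta_a\zeta_b$. Its image on records is $\dot\phi_{1/2}^2\phi_{1/2}^K$, and its second moment is $64/\binom{K+2}2$. So the error is $O(K^{-2})$.
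\end{proof}

\subsection{Proof of Lemma~\ref{lem:design}}\label{sec:design}

In each of two cases, we realize $2DG_k$ for a suitable $k$ by a design that contains the required unbalanced types. Adding twice the design of Lemma~\ref{lem:move} then realizes $0$. We will have $K/k=O(\lambda^{-2})$, so this addition respects all three bounds.

\medskip\noindent\textbf{Case 1: $K\lambda^2\ge1$.} Choose the power of two $k$ with $k\le K\lambda^2<2k$. Let $\phi_\pm=\phi_{1/2\pm\lambda}$. Since $\phi_t$ is quadratic in $t$, we have $\phi_+-\phi_-=2\lambda\dot\phi_{1/2}$. Hence
\[
2DG_k=\frac1{2\lambda^2}\big(\phi_+^2+\phi_-^2-2\phi_+\phi_-\big)\psi_{1/2}^2HG_k.
\]
Put the positive terms in $\Pi_1$. They have total mass $\lambda^{-2}$ and imbalance $\pm2\lambda$. Put the negative terms, which are balanced, in $\Pi_0$. This design has error zero, count $2\lambda^{-2}$, and cost $O(k/\lambda^2)=O(K)$.

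\medskip\noindent\textbf{Case 2: $K\lambda^2<1$.} Now we cannot afford a coin for each light element, so we use the pools. Take $k=1$ and $h=K^{-1/2}$, so that $\lambda<h\le1/4$.

Note that $G_1=M_1\cdots M_R$ is a single balanced law. Let $\theta\in[0,1]^{2m}$ list the coins of $H^3G_1$, starting with two fair $p$-coins. The functional
\[
T(F)=\partial_1^2F(0)+\partial_{m+1}^2F(0)-2\,\partial_1\partial_2F(\theta)
\]
vanishes on $d^2$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:start}
2DG_1=2(V+V')-\sum_i\big(c_iL_{\theta^i}+c_i'\,\partial_1L_{\theta^i}\big).
\end{equation}
Here $m$, the balanced points $\theta^i$, and the coefficients do not depend on $K$ or $\lambda$.

Let $L_*=e^{X+Y}H^m$, a balanced law of constant size. Write $O_*(h)$ for a signed measure whose absolute value is pointwise at most $O(h)L_*$. A polynomial with bounded coefficients that is supported on the records of $m$ coins per side is $O_*(1)$. So is its product with $X^aY^be^{tX+t'Y}$, uniformly for $a,b\le2$ and $t,t'\in[0,1/4]$. Indeed, the coefficient of $y_0^r$ in $X^ae^{tX}$ is $O((1+r)^2/r!)$, while in $e^X$ it is $e^{-2}2^r/r!$. In particular, Taylor's formula gives, for $0<t\le1/4$,
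\[
\Lambda_t:=\frac{e^{tX}+e^{tY}-1-e^{t(X+Y)}}{t^2}=-\frac{(e^{tX}-1)(e^{tY}-1)}{t^2}=-XY+O_*(t).
\]

Consider the signed combination of laws
\[
Q=\Lambda_\lambda+h^{-2}\Big(1+e^{h(X+Y)}+e^{hX}(\psi_{2h}-2\psi_h)+e^{hY}(\phi_{2h}-2\phi_h)\Big).
\]
Its negative terms are multiples of $1$, $e^{\lambda(X+Y)}$, $e^{hX}\psi_h$, and $e^{hY}\phi_h$, which are all balanced. Put them in $\Pi_0$, and put the positive terms in $\Pi_1$. The types $e^{\lambda X}$ and $e^{\lambda Y}$ have $|d|=\lambda$, and each receives mass $\lambda^{-2}$. The count so far is $O(\lambda^{-2})$, and the cost is $O(1/\lambda+K)$. Since $\Lambda_\lambda=\Lambda_h+O_*(h)$,
\begin{align*}
Q&=h^{-2}\Big(e^{hX}(1-2\psi_h+\psi_{2h})+e^{hY}(1-2\phi_h+\phi_{2h})\Big)+O_*(h)\\
&=2V'e^{hX}+2Ve^{hY}+O_*(h)=2(V+V')+O_*(h).
\end{align*}

Next we add the other terms of \eqref{eq:start}. The terms $-c_iL_{\theta^i}$ are realized exactly. For the derivatives we use
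\[
\pm\partial_1L_{\theta^i}=h^{-1}\big(L_{\theta^i\pm h\mathbf e}-L_{\theta^i}\big)+O_*(h).
\]
The negative term is balanced, and $\theta^i\pm h\mathbf e\in[0,1]^{2m}$. These additions have count and cost $O(1/h)$. We now have $I_1-I_0=2DG_1+O_*(h)$.

Finally, add mass $K$ on $L_*$ to both $\Pi_0$ and $\Pi_1$. This leaves $I_1-I_0$ unchanged and ensures $I_0\ge KL_*$. So the design realizes $2DG_1$ with error $O(h^2/K)=O(K^{-2})$. Its count is $O(\lambda^{-2}+K)=O(\lambda^{-2})$ and its cost is $O(K+1/\lambda)$, as required. \qed

\begin{thebibliography}{DGKPP21}

\bibitem[AS20]{AS20} M.~Aliakbarpour and S.~Silwal. Testing properties of multiple distributions with few samples. In \emph{ITCS}, 2020. arXiv:1911.07324.

\bibitem[BFRSW13]{BFRSW13} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White. Testing closeness of discrete distributions. \emph{J. ACM}, 60(1), 2013.

\bibitem[BH84]{BH84} A.~D. Barbour and P.~Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.}, 95(3), 1984.

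\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CDVV14]{CDVV14} S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. In \emph{SODA}, 2014.

\bibitem[CKT23]{CKT23} T.~T. Cai, Z.~T. Ke, and P.~Turner. Testing high-dimensional multinomials with applications to text analysis. arXiv:2301.01381, 2023.

\bibitem[DFMO25]{DFMO25} G.~De~Palma, M.~Fanizza, C.~Mowry, and R.~O'Donnell. Non-iid hypothesis testing: from classical to quantum. arXiv:2510.06147, 2025.

\bibitem[DGKPP21]{DGKPP21} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, J.~Peebles, and E.~Price. Optimal testing of discrete distributions with high probability. In \emph{STOC}, 2021. arXiv:2009.06540.

\bibitem[DGPP18]{DGPP18} I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price. Sample-optimal identity testing with high probability. In \emph{ICALP}, 2018.

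\bibitem[DK16]{DK16} I.~Diakonikolas and D.~M. Kane. A new approach for testing properties of discrete distributions. In \emph{FOCS}, 2016.

\bibitem[DR98]{DR98} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures \& Algorithms}, 13(2), 1998.

\bibitem[GPSV25]{GPSV25} S.~Garg, C.~Pabbaraju, K.~Shiragur, and G.~Valiant. Testing with non-identically distributed samples. \emph{Transactions on Machine Learning Research}, 2025. arXiv:2311.11194.

\bibitem[GR00]{GR00} O.~Goldreich and D.~Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020, 2000.

\bibitem[LRR13]{LRR13} R.~Levi, D.~Ron, and R.~Rubinfeld. Testing properties of collections of distributions. \emph{Theory of Computing}, 9(8), 2013.

\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54(10), 2008.

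\bibitem[Val11]{Val11} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[VV17]{VV17} G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.}, 46(1), 2017.

\end{thebibliography}
\end{document}
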